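\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dive}{div}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\begin{document}
\title{Maximum flux for the exchange flow of two fluids in a pipe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the maximum flux problem for two immiscible fluids moving in opposite directions in a vertical circular pipe. More precisely, we maximize the flux of the rising fluid over all measurable subsets of the cross-section that it may occupy, under the constraint that the net flux vanishes. The problem was treated numerically by Kerswell for circular interfaces and solved by McGillivray in dimension one. For equal viscosities we prove, in a ball of any dimension $n\geq2$, that half-balls are the only maximizers. The loss of flux at $L^1$ distance $\delta$ from the half-balls is at least of order $\delta^2/\log\log(1/\delta)$, and this order is optimal. For different viscosities we prove that there is no maximizer, even locally, in any bounded Lipschitz cross-section without holes.

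The first result is obtained by decoupling concentric spheres and diagonalizing a weighted radial problem. The second combines a regularity result for the shear stress with an overdetermined problem.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Structure of the paper}
The model is introduced in Subsection \ref{Ss:Setting}. Our two theorems are stated in Subsection \ref{Ss:Results} and compared with earlier work in Subsection \ref{Ss:Biblio}. Sections \ref{Se:One} and \ref{Se:Two} contain their proofs and can be read independently. We end with some questions that remain open. Two technical estimates are proved in the Appendices.

\subsection{Mathematical setting}\label{Ss:Setting}
Let $n\geq2$ and let $\Omega\subset\R^n$ be a bounded, connected, Lipschitz open set such that $\R^n\setminus\Omega$ is connected. For $n=2$, it is the cross-section of a vertical pipe. A light fluid of viscosity $\mu_1>0$ occupies a measurable set $A\subset\Omega$, and a heavy fluid of viscosity $\mu_2>0$ occupies the rest. Set $\mu_A:=\mu_1\chi_A+\mu_2(1-\chi_A)$. In a steady parallel flow, and in suitable units, the vertical velocity $u_A$ solves
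\begin{equation}\label{Eq:State}
\left\{\begin{array}{l}
-\dive(\mu_A\n u_A)=\chi_A-\lambda\ \text{ in }\Omega,\\
u_A=0\ \text{ on }\partial\Omega,\\
\int_\Omega u_A=0.
\end{array}\right.
\end{equation}
The constant $\lambda$ represents the pressure gradient. It is determined by the last condition, which says that the two fluids are exchanged at the same rate. This rate is the flux
$$Q(A):=\int_Au_A.$$
If $\mathcal V:=\{v\in H^1_0(\Omega):\int_\Omega v=0\}$, then $u_A$ is the unique maximizer in
\begin{equation}\label{Eq:Var}
Q(A)=\max_{v\in\mathcal V}\mathcal L(A,v),\qquad \mathcal L(A,v):=2\int_Av-\int_\Omega\mu_A|\n v|^2 .
\end{equation}
Since every set $A$ gives a steady flow, a further principle is needed to single one out. The principle of maximum flux leads to the problem
\begin{equation}\label{Eq:Pb}
\sup\{Q(A):A\subset\Omega\text{ measurable}\}.
\end{equation}

\subsection{Main results}\label{Ss:Results}
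\subsubsection{Notations}
The unit ball of $\R^n$ is $\B$ and the unit sphere is $\Sph$. For $e\in\Sph$ we set $H_e:=\{x\in\B:x\cdot e>0\}$, and for $A\subset\B$
$$\delta(A):=\min_{e\in\Sph}\frac{|A\Delta H_e|}{|\B|}\in\Big[0,\frac12\Big].$$
Sets are identified up to null sets. In Section \ref{Se:One} and in the Appendices, $c$ and $C$ are positive constants that depend only on $n$ and may change from line to line.

\subsubsection{Equal viscosities: a quantitative inequality}
\begin{theorem}\label{Th:Equal}
Let $n\geq2$, $\Omega=\B$ and $\mu_1=\mu_2=1$. The solutions of \eqref{Eq:Pb} are exactly the half-balls $H_e$. Moreover, whenever $\delta(A)>0$,
\begin{equation}\label{Eq:Quanti}
Q(H_e)-Q(A)\geq c\,\frac{\delta(A)^2}{\log\log(3/\delta(A))}.
\end{equation}
This rate is optimal: there are sets $A_k$ with $0<\delta(A_k)\to0$ that satisfy the reverse inequality with another constant.
\end{theorem}

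\begin{remark}
In the disc the maximal flux is $\frac\pi{16}-\frac1{2\pi}$, half the torsional rigidity of a half-disc. Maximizing $\mathcal L(A,v)$ first with respect to $A$, we obtain the sharp inequality
$$\Big(\int_\B|v|\Big)^2\leq\Big(\frac\pi4-\frac2\pi\Big)\int_\B|\n v|^2\qquad\text{for all }v\in H^1_0(\B)\text{ with }\int_\B v=0 .$$
\end{remark}

\begin{remark}
Quadratic growth thus fails for this problem. The double logarithm comes from the set where the interface meets the wall, on which the gradient of the velocity vanishes.
\end{remark}

\subsubsection{Different viscosities: non-existence}
\begin{theorem}\label{Th:Different}
Let $\Omega$ be as in Subsection \ref{Ss:Setting} and let $\mu_1\neq\mu_2$. For every measurable $A\subset\Omega$ and every $\e>0$ there exists $A'\subset\Omega$ such that
$$|A\Delta A'|<\e\quad\text{and}\quad Q(A')>Q(A).$$
In particular, \eqref{Eq:Pb} has no solution.
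\end{theorem}

In a circular pipe, the unrestricted principle of maximum flux therefore selects a flow if and only if the viscosities are equal, and the interface is then a diameter.

\subsubsection{A remark on the proofs}
Rearranging $A$ into a cap on each sphere $\{|x|=r\}$ increases the flux, but gives no information on the sizes of the caps. Concentric configurations, for instance, are left unchanged. The main point of Theorem \ref{Th:Equal} is to show that all the caps are hemispheres. We prove that any other choice loses more energy in the non-radial modes than it gains in the radial one. The comparison is tightest in the physical case $n=2$, which needs a separate step.

In Theorem \ref{Th:Different}, no regularity of $A$ is assumed. Two integral identities show that the relevant components of the interface are isolated and that one of them is a sphere.

\subsection{Bibliographical references}\label{Ss:Biblio}
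\subsubsection{Exchange flows}
Exchange flows model the circulation of magma in volcanic conduits; see Huppert and Hallworth \cite{HH} for experiments. Kerswell \cite{Kerswell} maximized the flux in a circular pipe numerically, among configurations with one interface that is a circular arc or a circle. In this family the best flow is side-by-side when the viscosity ratio is below about $4.60$, and has an eccentric core otherwise. For equal viscosities he finds the half-disc, with flux $0.0743892$ in units where the flux is twice ours.

McGillivray \cite{McG1,McG2} posed the problem with equal viscosities for general sets. He obtained existence and symmetry properties of relaxed optimizers, related them to an unstable two-phase membrane problem, and determined the optimizers for $n=1$. To our knowledge, they had not been determined for any $n\geq2$.

Symmetrization for Poisson's equation with sign-changing data is also studied by van den Berg and Bucur \cite{vdBB} and by Bucur and Laugesen \cite{BL}. In those works the constraint bears on the source, whereas in \eqref{Eq:State} it bears on the solution.

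\subsubsection{Two-phase optimal design}
Murat and Tartar \cite{MT} linked the existence of smooth optimal arrangements of two materials in the torsion problem to Serrin's overdetermined problem. Casado-D\'iaz \cite{CD} removed the smoothness assumption by proving that the optimal stress is in $H^1$ and that it is curl-free when no mixture occurs. See also \cite{CM} for stress regularity and \cite{CCV} for the $p$-Laplacian. We follow this strategy at the beginning of Section \ref{Se:Two}, and we then adapt Weinberger's proof \cite{W} of Serrin's theorem.

\paragraph{Difference with these works.}
In the torsion problem the source is a fixed positive constant, and the ball does carry an optimal design. Here the source changes sign and jumps across the unknown interface, and the stress on the interface depends on the velocity. The conclusion is also different, since the ball is no longer an exception.

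\section{Proof of Theorem \ref{Th:Equal}}\label{Se:One}
\subsection{Background on \eqref{Eq:Pb} and structure of the proof}
We equip $\Sph$ with its uniform probability measure $d\omega$ and write
$$\la f,g\ra:=\frac1{|\Sph|}\int_\B fg=\int_0^1\int_\Sph f(r\omega)g(r\omega)\,d\omega\,r^{n-1}dr,$$
where $|\Sph|$ is the area of $\Sph$. Let $G$ be the inverse of the Dirichlet Laplacian $-\Delta$ in $\B$, and set
$$Kf:=Gf-\frac{\la f,G1\ra}{\la1,G1\ra}G1,\qquad J(f):=\la f,Kf\ra .$$
Thus $Kf$ is the element of $\mathcal V$ such that $-\Delta Kf-f$ is constant. We have $0\leq K\leq G$, $K1=0$ and $u_A=K\chi_A$. Hence
$$Q(A)=\frac{|\Sph|}4J(f),\qquad f:=2\chi_A-1.$$
The half-ball $H_e$ corresponds to $f_e:=\operatorname{sign}(x\cdot e)$. The function $u_e:=Kf_e=Gf_e$ is the odd extension of the torsion function of $H_e$, so it has the sign of $f_e$. We set $J_*:=J(f_e)$.

The set $A$ is now fixed. We define
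$$m(r):=\int_\Sph f(r\omega)\,d\omega\in[-1,1],\qquad w(r):=r(1-r),\qquad N:=\la wm,m\ra .$$
Given $e\in\Sph$ and a number $m\in[-1,1]$, let $F_m$ be the function on $\Sph$ with mean $m$ that equals $1$ on a cap centered at $e$ and $-1$ elsewhere. The cap rearrangement of $f$ is
$$f^\sharp(r\omega):=F_{m(r)}(\omega).$$
The central estimate is the following.

\begin{proposition}\label{Pr:Caps}
There holds $J_*-J(f^\sharp)\geq cN$.
\end{proposition}

The proof of Theorem \ref{Th:Equal} has five steps.
\begin{enumerate}
\item We compare $J(f)$ with $J(f^\sharp)$ and keep a remainder.
\item We bound the non-radial part of $J(f^\sharp)$, one sphere at a time.
\item We bound the radial part, which gives Proposition \ref{Pr:Caps} for $n\geq3$.
\item We prove Proposition \ref{Pr:Caps} for $n=2$.
\item We deduce \eqref{Eq:Quanti} and its optimality.
\end{enumerate}

\subsection{Step 1: Reduction to caps}
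Let $d(x):=1-|x|^2$, and let $E(|x|^2)$ be the fundamental solution of $-\Delta$. Then $E''(z)$ is a positive multiple of $z^{-n/2-1}$, and the kernel of $G$ is
\begin{equation}\label{Eq:Green}
G(x,y)=E(|x-y|^2)-E\big(|x-y|^2+d(x)d(y)\big).
\end{equation}
We introduce the vector $M(f):=\la d(x)x,f\ra$, and we choose $e$ such that $M(f)=|M(f)|e$. The vectors $M(f^\sharp)$ and $M(f_e)$ are parallel to $e$. The bathtub principle \cite[Theorem 1.14]{LL}, applied on each sphere, gives
\begin{equation}\label{Eq:Moments}
0\leq M(f)\cdot e\leq M(f^\sharp)\cdot e\leq M(f_e)\cdot e .
\end{equation}

\begin{lemma}\label{Le:Rearr}
There holds $J(f^\sharp)-J(f)\geq c\big(|M(f^\sharp)|^2-|M(f)|^2\big)$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Rearr}]
Write $x=r\omega$, $y=s\eta$, $t=\omega\cdot\eta$ and $z=|x-y|^2$. Since $z+d(x)d(y)=1-2rst+r^2s^2\leq4$,
$$\partial_tG=2rs\int_z^{z+d(x)d(y)}E''\geq2E''(4)\,rs\,d(x)d(y).$$
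Thus the kernel $G(x,y)-2E''(4)d(x)d(y)\,x\cdot y$ is non-decreasing in $t$.

We use the inequality of Baernstein and Taylor \cite{BT}: if $k$ is bounded and non-decreasing, then $\iint F(\omega)k(\omega\cdot\eta)\tilde F(\eta)\,d\omega\,d\eta$ does not decrease when the bounded functions $F,\tilde F$ are replaced by their symmetric decreasing rearrangements about a common pole. We apply it to the kernel above for each $r\neq s$ and integrate. Since $\la f,G1\ra=\la f^\sharp,G1\ra$, the Lemma follows.
\end{proof}

\subsection{Step 2: Decoupling of the spheres}
Let $\Pi_l$ be the projection of $L^2(\Sph)$ onto spherical harmonics of degree $l$. If $Y$ is such a harmonic and $l\geq1$, then $G(\phi(r)Y(\omega))=(G_l\phi)(r)Y(\omega)$. With respect to $s^{n-1}ds$, the operator $G_l$ has the symmetric, non-negative kernel
$$g_l(r,s)=\frac{r^l(s^{2-n-l}-s^l)}{2l+n-2}\qquad(r\leq s).$$
We set
\begin{equation}\label{Eq:Psi}
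\psi_l(r):=G_l1(r)=\frac{r^2}{l+n}\int_r^1s^{l-3}ds,\qquad\text{so that}\qquad\psi_1=\frac w{n+1},
\end{equation}
and
$$S_r(m):=\sum_{l\geq1}\psi_l(r)\|\Pi_lF_m\|^2 .$$
Let $f_l(r):=\Pi_lF_{m(r)}$. Expanding $f^\sharp$ in spherical harmonics and using $2(a,b)=\|a\|^2+\|b\|^2-\|a-b\|^2$ in $L^2(\Sph)$, we get
$$J(f^\sharp)=J(m)+\int_0^1S_r(m(r))r^{n-1}dr-\sum_{l\geq1}R_l,$$
where
$$R_l:=\frac12\iint g_l(r,s)\|f_l(r)-f_l(s)\|^2(rs)^{n-1}dr\,ds\geq0.$$
For $f_e$, the function $m$ and all the $R_l$ vanish. Therefore
\begin{equation}\label{Eq:Decoupled}
J_*-J(f^\sharp)\geq\int_0^1\big(S_r(0)-S_r(m(r))\big)r^{n-1}dr+R_1-J(m).
\end{equation}

\begin{lemma}\label{Le:Sphere}
For all $r\in(0,1)$ and $m\in[-1,1]$, $S_r(m)\leq(1-m^2)S_r(0)$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Sphere}]
The kernel $k(\omega\cdot\eta):=|\Sph|\int_0^1G(r\omega,s\eta)s^{n-1}ds$ is non-negative, non-decreasing and integrable. It acts on harmonics of degree $l\geq1$ as multiplication by $\psi_l(r)$. Hence $S_r(m)$ is equal to
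$$S(m):=\iint k(\omega\cdot\eta)\big(F_m(\omega)F_m(\eta)-m^2\big)\,d\omega\,d\eta .$$
By the layer cake formula, it suffices to prove $S(m)\leq(1-m^2)S(0)$ when $k=\chi_{(t_0,1]}$. As $S$ is even and continuous and $S(1)=0$, it is enough to show that $S$ is a convex function of $m^2$.

Let $0<m<1$ and let $\xi$ be a boundary point of the cap $\mathcal C:=\{F_m=-1\}$. Set $U:=\{\eta:\xi\cdot\eta>t_0\}$. With $|\cdot|$ denoting here the probability measure on $\Sph$,
$$S'(m)=2\int_UF_m-2m|U|.$$
Let $\mathcal C'$ be the reflection of $\mathcal C$ in the great sphere tangent to $\mathcal C$ at $\xi$. The set $Z:=\Sph\setminus(\mathcal C\cup\mathcal C')$ has measure $m$. The reflection preserves $U$, so that $\int_UF_m=|U\cap Z|$ and
\begin{equation}\label{Eq:Slope}
\frac{dS}{d(m^2)}=\frac{|U\cap Z|}{|Z|}-|U|.
\end{equation}

We now project stereographically from $\xi$ onto $\R^{n-1}$. The measure becomes a multiple of $(1+|y|^2)^{1-n}dy$. The set $U$ becomes $\{|y|>R\}$, with $R$ independent of $m$, and $Z$ becomes a slab $\{|y_1|<h\}$, with $h$ increasing in $m$. Write $y=(y_1,\sqrt{1+y_1^2}\,\zeta)$, the variable $\zeta$ being absent if $n=2$. Then
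$$1+|y|^2=(1+y_1^2)(1+|\zeta|^2),$$
so $y_1$ and $\zeta$ are independent, and the conditional probability of $U$ given $y_1$ is non-decreasing in $|y_1|$. Hence \eqref{Eq:Slope} is non-decreasing in $m$.
\end{proof}

With $c_l:=\|\Pi_lF_0\|^2$, Lemma \ref{Le:Sphere} and \eqref{Eq:Decoupled} give
\begin{equation}\label{Eq:Basic}
J_*-J(f^\sharp)\geq\sum_{l\geq1}c_l\la\psi_lm,m\ra-J(m)\geq\frac{c_1}{n+1}N-J(m).
\end{equation}
The constant $c_1=n\big(\int_\Sph|\omega_1|d\omega\big)^2$ equals $8/\pi^2$, $3/4$ and $64/(9\pi^2)$ for $n=2,3,4$. In every dimension $c_1\geq2/\pi$. Indeed, a standard Gaussian vector $X$ satisfies $\sqrt{2/\pi}=\mathbb E|X|\int_\Sph|\omega_1|d\omega$ and $\mathbb E|X|\leq\sqrt n$.

\subsection{Step 3: The radial part and the case $n\geq3$}
On radial functions we use the scalar product $(a,b)_w:=\la wa,b\ra$, so that $N=\|m\|_w^2$. We set
$$\varphi(r):=\frac1r-\frac{n+2}n .$$

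\begin{lemma}\label{Le:Radial}
Let $m$ be bounded and radial, and let $\alpha\varphi$ be its $(\cdot,\cdot)_w$-orthogonal projection onto $\R\varphi$. Then
$$J(m)\leq\frac n{2(n^2-1)}\|\alpha\varphi\|_w^2+\frac1{3(n+1)}\|m-\alpha\varphi\|_w^2\leq\frac n{2(n^2-1)}\|m\|_w^2 .$$
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Radial}]
By density in $L^2(r^{n-1}dr)$, we may assume that $m$ is a polynomial in $r$. The operator $T:=w^{-1}G$ is symmetric for $(\cdot,\cdot)_w$. For $k\geq-1$,
$$Gr^k=\frac{1-r^{k+2}}{(k+2)(k+n)},\qquad Tr^k=\frac{r^{-1}+1+\dots+r^k}{(k+2)(k+n)}.$$
Thus $T$ is diagonal in the basis obtained by orthogonalizing $r^{-1},1,r,\dots$, with eigenvalues $\frac1{(k+2)(k+n)}$. In particular, $T$ preserves $V:=\operatorname{span}(r^{-1},1)$ and $T\leq\frac1{3(n+1)}$ on $V^\perp$.

Since $T1\in V$, the symmetric operator
$$w^{-1}K=T-\frac{(\cdot,T1)_w}{(1,T1)_w}T1$$
preserves $V$ and coincides with $T$ on $V^\perp$. It vanishes on constants. Finally, $w\varphi=(1-r)(1-\frac{n+2}nr)$ belongs to $\mathcal V$, and $-\Delta(w\varphi)-\frac{2(n^2-1)}n\varphi$ is constant. Hence $(\varphi,1)_w=0$ and $w^{-1}K\varphi=\frac n{2(n^2-1)}\varphi$. As $J(m)=(m,w^{-1}Km)_w$, the Lemma follows.
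\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Caps} for $n\geq3$]
For $n\geq4$ we have $c_1>\frac n{2(n-1)}$, because $\frac{64}{9\pi^2}>\frac23$ and $\frac2\pi>\frac58$. We conclude by \eqref{Eq:Basic} and Lemma \ref{Le:Radial}.

For $n=3$ these two constants are equal, and we also keep the term $l=3$ in \eqref{Eq:Basic}. Here $c_3=7/64$ and $\psi_3=rw/6$, so that
$$J_*-J(f^\sharp)\geq\Big(\frac3{16}-\frac1{12}\Big)\|m-\alpha\varphi\|_w^2+c_3\la\psi_3m,m\ra .$$
The right-hand side controls $N$, since $\alpha^2\la\psi_3\varphi,\varphi\ra\leq2\la\psi_3m,m\ra+2\|m-\alpha\varphi\|_w^2$.
\end{proof}

\subsection{Step 4: The case of the disc}
Let $n=2$. Then $\varphi=\frac1r-2$ and $\|\varphi\|_w^2=\frac16$, and Lemma \ref{Le:Radial} reads
\begin{equation}\label{Eq:Radial2}
J(m)\leq\frac N9+\frac43(m,\varphi)_w^2\leq\frac N3 .
\end{equation}
As $c_1=8/\pi^2<1$, the argument of Step 3 is not sufficient. We distinguish two cases.

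\paragraph{First case: $N\geq1/180$.}
We use the bound $|m|\leq1$. Write $\varphi=(\varphi-3)_++\min(\varphi,3)$. We have
\begin{align*}
(1,(\varphi-3)_+)_w&=\int_0^{1/5}r(1-r)(1-5r)\,dr=\frac3{500},\\
\|\min(\varphi,3)\|_w^2&=9\int_0^{1/5}r^2(1-r)\,dr+\int_{1/5}^1(1-r)(1-2r)^2dr=\frac{101}{1500}.
\end{align*}
Consequently
$$|(m,\varphi)_w|\leq\Big(\frac{3\sqrt{180}}{500}+\sqrt{\frac{101}{1500}}\Big)\sqrt N\leq0.341\sqrt N,$$
and \eqref{Eq:Radial2} gives $J(m)\leq0.267N$. Since $c_1/3>0.27$, Proposition \ref{Pr:Caps} follows from \eqref{Eq:Basic}.

\paragraph{Second case: $N<1/180$.}
We go back to \eqref{Eq:Decoupled} and use the remainder $R_1$. On the circle,
\begin{equation}\label{Eq:Fourier}
\Pi_lF_m=\frac4{\pi l}\sin\Big(\frac{l\pi(1+m)}2\Big)\cos l\vartheta,
\end{equation}
where $\vartheta$ is the angle to $e$. Set $b:=1-\cos(\pi m/2)$.

\begin{claim}\label{Cl:Gap}
There holds $R_1\geq\frac{c_1}3\big(\frac58\|b\|_w^2-0.064N\big)$.
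\end{claim}
\begin{proof}[Proof of Claim \ref{Cl:Gap}]
By \eqref{Eq:Fourier}, $R_1=\frac{c_1}3(b,b-T_1b)_w$, where $T_1:=3w^{-1}G_1$ is symmetric for $(\cdot,\cdot)_w$. For $k\geq0$,
$$G_1r^k=\frac{r-r^{k+2}}{(k+1)(k+3)},\qquad T_1r^k=\frac{3(1+\dots+r^k)}{(k+1)(k+3)} .$$
Thus $T_11=1$ and, as in Lemma \ref{Le:Radial}, $T_1\leq\frac38$ on the orthogonal complement of the constants. Since $\|1\|_w^2=\frac1{12}$,
$$(b,b-T_1b)_w\geq\frac58\big(\|b\|_w^2-12(b,1)_w^2\big).$$
Finally, $0\leq b\leq\pi^2m^2/8$ and $N<1/180$ give $\frac{15}2(b,1)_w^2\leq\frac{15}2\cdot\frac{\pi^4}{64}\cdot\frac N{180}\leq0.064N$.
\end{proof}

\begin{claim}\label{Cl:Circle}
For all $r\in(0,1)$ and $m\in[-1,1]$,
$$\frac{S_r(0)-S_r(m)}{c_1\psi_1(r)}+\frac58b^2\geq1.3\,m^2 .$$
\end{claim}
\begin{proof}[Proof of Claim \ref{Cl:Circle}]
If $|m|\geq\frac23$, then $b\geq\frac34|m|$ by convexity. By Lemma \ref{Le:Sphere}, the left-hand side is at least $(1+\frac{45}{128})m^2$, which suffices.

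Let now $|m|\leq\frac23$. By \eqref{Eq:Psi}, $\psi_l(r)/\psi_1(r)=\mathbb E\rho^{l-1}$, where $\rho$ is the product of two independent random variables. The first has density $3x^2$ on $[0,1]$ and the second has density proportional to $s^{-2}$ on $[r,1]$. In particular $\mathbb E\rho\leq\frac34$. By \eqref{Eq:Fourier},
$$\frac{S_r(0)-S_r(m)}{c_1\psi_1(r)}=\mathbb E\,h_\rho(\pi m),\qquad h_\rho(y):=\sum_{l\geq1}(-\rho)^{l-1}\frac{\sin^2(ly/2)}{l^2}.$$
We have $h_\rho(0)=h_\rho'(0)=0$ and
$$2h_\rho''(y)=\frac{\cos y+\rho}{1+2\rho\cos y+\rho^2}=\frac{\cos y}{1+\rho}+\frac{\rho(1-\cos y)(1+\rho+2\cos y)}{(1+\rho)(1+2\rho\cos y+\rho^2)} .$$
For $|y|\leq2\pi/3$ the last term is non-negative, whence $h_\rho(y)\geq\sin^2(y/2)/(1+\rho)$. Jensen's inequality gives $\mathbb E\,h_\rho(\pi m)\geq\frac47(2b-b^2)$. Moreover $b\geq\frac{\pi^2}8m^2-\frac{\pi^4}{384}m^4\geq m^2$. The left-hand side in the Claim is therefore at least
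$$\frac87b+\frac3{56}b^2\geq\Big(\frac{\pi^2}7-\frac49\Big(\frac{\pi^4}{336}-\frac3{56}\Big)\Big)m^2\geq1.3\,m^2 .$$
This proves the Claim.
\end{proof}

Inserting the two Claims and \eqref{Eq:Radial2} in \eqref{Eq:Decoupled}, we obtain
$$J_*-J(f^\sharp)\geq\frac{c_1}3\Big(1.3-0.064-\frac{\pi^2}8\Big)N .$$
Since $\pi^2/8<1.234$, Proposition \ref{Pr:Caps} is proved in all cases.

\subsection{Step 5: Conclusion of the proof of Theorem \ref{Th:Equal}}
Set $h:=f-f_e$ and $p(x):=|x\cdot e|\,d(x)$. The function $F_0-F_m$ is supported in a band of measure $|m|/2$ adjacent to the equator, and $|\omega\cdot e|\leq C|m|$ on this band. Since $r(1-r^2)\leq2w(r)$, it follows that $|M(f_e)|^2-|M(f^\sharp)|^2\leq CN$. Lemma \ref{Le:Rearr}, Proposition \ref{Pr:Caps} and \eqref{Eq:Moments} then give
\begin{equation}\label{Eq:Weighted}
J_*-J(f)\geq c\big(|M(f_e)|^2-|M(f)|^2\big)\geq c\,\big(M(f_e)-M(f)\big)\cdot e=c\la p,|h|\ra .
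\end{equation}
This already shows that the half-balls are the only maximizers.

For the optimal rate we need two further estimates, proved in Appendices \ref{An:Hardy} and \ref{An:Edge}.

\begin{lemma}\label{Le:Hardy}
If $|h|\leq2$, then $\la h,Gh\ra\leq C\la p,|h|\ra$.
\end{lemma}
\begin{lemma}\label{Le:Edge}
For $0<\tau\leq\frac12$,
$$c\,\tau\log\log(3/\tau)\leq|\{x\in\B:|u_e(x)|<\tau\}|\leq C\tau\log\log(3/\tau).$$
\end{lemma}

As $h$ and $u_e$ have opposite signs, expanding $J(f_e+h)$ yields
\begin{equation}\label{Eq:Expansion}
J_*-J(f)=2\la|u_e|,|h|\ra-J(h).
\end{equation}
By Lemma \ref{Le:Hardy} and \eqref{Eq:Weighted}, $J(h)\leq C(J_*-J(f))$. Hence
$$J_*-J(f)\geq c\int_{A\Delta H_e}|u_e| .$$
Let $\delta=\delta(A)$ and $\tau=c_0\delta/\log\log(3/\delta)$. If $c_0=c_0(n)$ is small, Lemma \ref{Le:Edge} gives $|\{|u_e|<\tau\}|\leq\delta|\B|/2$. Since $|A\Delta H_e|\geq\delta|\B|$, the last integral is at least $\tau\delta|\B|/2$. This is \eqref{Eq:Quanti}.

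Finally, let $A_\tau:=H_e\setminus\{|u_e|<\tau\}$. Comparing volumes shows that
$$\delta(A_\tau)=\frac{|\{|u_e|<\tau\}|}{2|\B|}.$$
By \eqref{Eq:Expansion} and $J\geq0$, we have $Q(H_e)-Q(A_\tau)\leq C\tau\delta(A_\tau)$. By Lemma \ref{Le:Edge}, this is the reverse of \eqref{Eq:Quanti} as $\tau\to0$. Theorem \ref{Th:Equal} is proved.\hfill$\square$

\section{Proof of Theorem \ref{Th:Different}}\label{Se:Two}
\subsection{Notations and structure of the proof}
Replacing $(A,v)$ by $(\Omega\setminus A,-v)$ in \eqref{Eq:Var} exchanges the viscosities. After a rescaling we may thus assume that $\mu_2=1$ and $\mu_1=\beta>1$.

We suppose, for contradiction, that $A$ is a local maximizer of $Q$ for the distance $|A\Delta A'|$. We write
$$u:=u_A,\quad\chi:=\chi_A,\quad\theta:=\frac1{\mu_A},\quad\sigma:=\mu_A\n u,\quad\kappa:=\frac{2\beta}{\beta-1}>2 .$$
Thus
\begin{equation}\label{Eq:Relations}
\n u=\theta\sigma,\qquad-\dive\sigma=\chi-\lambda,\qquad\chi+\frac{\kappa\theta}2=\frac\kappa2 .
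\end{equation}
The flux is positive for every set other than $\emptyset$ and $\Omega$, so $Q(A)>0$. Hence $u$ changes sign, and $0<\lambda<1$ by the maximum principle. By the De Giorgi--Nash theorem, $u$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$.

We derive optimality conditions (Step 1) and deduce that the stress $\sigma$ is continuous (Step 2). We then describe the interface (Step 3) and find a spherical component (Step 4). Translating this component increases the flux (Step 5).

\subsection{Step 1: Optimality conditions}
\begin{lemma}\label{Le:Opt}
The function $P:=|\sigma|^2-\kappa u$ satisfies
\begin{equation}\label{Eq:Weierstrass}
P\leq0\ \text{ a.e. in }A,\qquad P\geq0\ \text{ a.e. in }\Omega\setminus A.
\end{equation}
Moreover, the tensor
$$\mathcal T:=\theta\,\sigma\otimes\sigma-\Big(\frac\theta2|\sigma|^2-(\chi-\lambda)u\Big)I$$
is divergence-free in $\Omega$.
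\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Opt}]
Condition \eqref{Eq:Weierstrass} is of Weierstrass type, and we obtain it by inserting a thin layer of the other fluid. For $A'\subset\Omega$ and $\phi\in\mathcal V$, \eqref{Eq:State} gives
\begin{multline}\label{Eq:Increment}
\mathcal L(A',u+\phi)-\mathcal L(A,u)=\int_\Omega\Big[2(\chi_{A'}-\chi)(u+\phi)\\
-(\mu_{A'}-\mu_A)(|\n u|^2+2\n u\cdot\n\phi)-\mu_{A'}|\n\phi|^2\Big].
\end{multline}
This quantity is non-positive if $|A\Delta A'|$ is small.

Let $x_0$ be an $L^2$-Lebesgue point of $(\chi,\n u)$, and choose axes such that $\n u(x_0)=\xi e_1$ with $\xi\geq0$. Let $(\chi_0,\mu)$ be the value of $(\chi,\mu_A)$ at $x_0$, and $(1-\chi_0,\mu')$ its value in the other fluid. We define $A'$ by placing the other fluid in $x_0+s\big((-\e,\e)\times(0,1)^{n-1}\big)$. We take $\phi(x)=s\Phi((x-x_0)/s)$, where
$$\Phi(y):=k\xi\max(-\e,\min(y_1,\e))\,\eta_1(y_1)\eta_2(y_2,\dots,y_n).$$
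Here $k\in\R$, $\eta_1\in C_c^\infty(\R)$ is even and equal to $1$ near $0$, and $\eta_2\in C_c^\infty((0,1)^{n-1})$. As $\Phi$ is odd in $y_1$, we have $\phi\in\mathcal V$ for small $s$. Also $\n\Phi=k\xi\eta_2e_1+O(\e)$ in the layer and $\n\Phi=O(\e)$ outside it.

We divide \eqref{Eq:Increment} by $2\e s^n$ and let successively $s\to0$, $\e\to0$ and $\eta_2\to1$ in $L^2$. This gives
$$2(1-2\chi_0)u(x_0)\leq\xi^2\big((\mu'-\mu)(1+2k)+\mu'k^2\big).$$
For $k=\mu/\mu'-1$, the right-hand side is $|\sigma(x_0)|^2(1/\mu-1/\mu')$, and we obtain \eqref{Eq:Weierstrass}.

Next let $X\in C_c^\infty(\Omega;\R^n)$ and $\Theta_\e:=\mathrm{Id}+\e X$. Fix $\zeta\in C_c^\infty(\Omega)$ with $\int\zeta=1$, and choose $a_\e\in\R$ such that $v_\e:=(u-a_\e\zeta)\circ\Theta_\e^{-1}\in\mathcal V$. After a change of variables,
$$\e\mapsto\mathcal L(\Theta_\e(A),v_\e)-2\lambda\int_\Omega v_\e$$
is seen to be smooth, and it has a local maximum at $0$. By \eqref{Eq:State}, $a_\e$ does not contribute to its derivative at $0$, which equals $2\int_\Omega\mathcal T:DX$. Thus $\dive\mathcal T=0$.
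\end{proof}

\subsection{Step 2: Continuity of the stress}
\begin{lemma}\label{Le:Stress}
Locally in $\Omega$, $\sigma=\n z$ for a function $z$ of class $C^1$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Stress}]
The field $\sigma-\n u$ vanishes outside $A$ and is bounded by \eqref{Eq:Weierstrass}. Since $-\Delta u=\chi-\lambda+\dive(\sigma-\n u)$, the Calder\'on--Zygmund estimates give $\sigma\in L^q_{loc}(\Omega)$ for all $q<\infty$.

In the open set $\Omega_+:=\{u>0\}$, let $s:=\sqrt{\kappa u}$ and $\tau:=\sigma/s$. By \eqref{Eq:Relations},
\begin{equation}\label{Eq:Tau}
\n s=\frac\kappa2\theta\tau,\qquad-\dive\tau=\frac gs,\qquad g:=\frac\kappa2-\lambda+\frac\kappa2\theta(|\tau|^2-1).
\end{equation}
By \eqref{Eq:Weierstrass}, $\theta=1/\beta$ where $|\tau|<1$ and $\theta=1$ where $|\tau|>1$. This has two consequences. First, $g$ is a Lipschitz function of $|\tau|^2$, so that the jump of the source has disappeared. Second, the values of $(\theta,\tau)$ at almost any two points satisfy
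\begin{align*}
(\tau-\tau')\cdot(\theta\tau-\theta'\tau')&=\frac{\theta+\theta'}2|\tau-\tau'|^2+\frac{\theta-\theta'}2(|\tau|^2-|\tau'|^2)\\
&\geq\frac1\beta|\tau-\tau'|^2 .
\end{align*}

Let $D_h$ be a difference quotient, $\tau_h$ the corresponding translate of $\tau$, and $\eta\in C_c^\infty(\Omega_+)$. We test $-\dive D_h\tau=D_h(g/s)$ against $\eta^2D_hs$. With $C$ independent of small $h$, we get
$$\int\eta^2|D_h\tau|^2\leq C\int|\eta|(1+|\tau|+|\tau_h|)|D_h\tau||D_hs|+C\int\eta^2(1+|\tau|^2)|D_hs|^2 .$$
As $\tau$ and $\n s$ belong to $L^4_{loc}(\Omega_+)$, Young's inequality yields $\tau\in H^1_{loc}(\Omega_+)$.

We now use a consequence of the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL}. If $Y\in W^{1,1}_{loc}$, $\theta\in L^\infty$ and $\dive(\theta Y)=0$, then for every $\Phi\in C^1(\R)$
$$\dive(\Phi(\theta)Y)=(\Phi(\theta)-\theta\Phi'(\theta))\dive Y.$$
Since $\theta\tau$ is a gradient, this applies to $Y=\tau_je_i-\tau_ie_j$. For $\Phi(t)=(t-1)(t-1/\beta)$ we have $\Phi(\theta)=0$ and $\theta\Phi'(\theta)\neq0$ almost everywhere, so $\dive Y=0$. Thus $\tau$ is curl-free in $\Omega_+$. So is $\sigma=s\tau$, because $\n s$ is parallel to $\tau$.

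Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. As $\n u$ is parallel to $\sigma$, the field $\zeta(u/\e)\sigma$ is curl-free in $\Omega$. So is its limit $\sigma\chi_{\Omega_+}$ as $\e\to0$. By \eqref{Eq:Weierstrass}, $\sigma=0$ a.e. in $A\setminus\Omega_+$, and therefore $\sigma\chi_{\Omega\setminus\Omega_+}=\n\min(u,0)$. Hence $\sigma$ is curl-free in $\Omega$. Locally $\sigma=\n z$ with $\Delta z$ bounded, so $z\in C^1$.
\end{proof}

In particular, $P$ is continuous and $u$ is locally Lipschitz in $\Omega$.

\subsection{Step 3: Structure of the interface}
Let $\Sigma$ be the set of points of $\Omega$ having no neighbourhood on which $\chi$ is a.e. constant. It is closed in $\Omega$. On each component of $\Omega\setminus\Sigma$, $\chi$ is constant and $u$ is analytic. By \eqref{Eq:Weierstrass},
\begin{equation}\label{Eq:OnSigma}
|\sigma|^2=\kappa u\quad\text{on }\Sigma .
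\end{equation}

\begin{claim}\label{Cl:Positive}
The set $\Sigma$ meets $\Omega_+$.
\end{claim}
\begin{proof}[Proof of Claim \ref{Cl:Positive}]
Otherwise, $\chi$ is constant on each component $O$ of $\Omega_+$. As $u$ has an interior maximum in $O$, we have $\chi=1$ there. Thus $u$ is superharmonic and $|\sigma|^2\leq\kappa u$ in $O$. Since $u$ changes sign, some ball contained in $O$ touches $\partial O$ at a point of $\Omega$. Both $u$ and $\n u$ tend to $0$ at this point, which contradicts Hopf's lemma.
\end{proof}

Let $x\in\Sigma\cap\Omega_+$. By \eqref{Eq:OnSigma}, $\n z(x)\neq0$, so $z$ is one of the coordinates of a $C^1$ chart mapping a neighbourhood of $x$ onto a box. In this box, $\n u=\theta\n z$ means that $u$ is a function of $z$ alone, with derivative $\theta\in\{1/\beta,1\}$. Hence $\chi$ also depends only on $z$. Each level set of $u$ in the box is therefore a $C^1$ hypersurface, which is either contained in $\Sigma$ or disjoint from it.

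For $t>0$, we call \emph{sheet of level $t$} a connected component $\Gamma$ of the compact set $\Sigma\cap\{u=t\}$. By the above, $\Gamma$ is a compact $C^1$ hypersurface without boundary. By the Jordan--Brouwer theorem it is the boundary of a bounded domain $D$. Since $\R^n\setminus\Omega$ is connected, $\overline D\subset\Omega$.

Near $\Gamma$, the function $u$ is strictly increasing along any smooth vector field uniformly close to $\sigma$. A neighbourhood of $\Gamma$ is thus foliated by connected level hypersurfaces of $u$. Each of them is either a sheet or disjoint from $\Sigma$.

\begin{lemma}\label{Le:Identities}
Let $\Gamma=\partial D$ be a sheet of level $t$, and let $\gamma:=\frac{n\kappa}{n+2}$. Then
\begin{equation}\label{Eq:Identities}
\int_D\theta|\sigma|^2=\int_D(\chi-\lambda)(u-t)=\gamma t\int_D\theta .
\end{equation}
Moreover, $\Sigma$ coincides with $\Gamma$ in a neighbourhood of $\Gamma$.
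\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Identities}]
The first equality follows by testing \eqref{Eq:State} against $(u-t)\chi_D$.

The second is a Pohozaev identity. Let $\eta_\e$ be equal to $\min(1,|u-t|/\e)$ in an inner collar of $\Gamma$, to $1$ in the rest of $D$, and to $0$ outside $D$. Testing $\dive\mathcal T=0$ against the Lipschitz field $\eta_\e x$ gives
$$\int\eta_\e\operatorname{tr}\mathcal T=-\int x\cdot\mathcal T\n\eta_\e=-\int\Big(\frac\theta2|\sigma|^2+(\chi-\lambda)u\Big)x\cdot\n\eta_\e,$$
because $\n\eta_\e$ is parallel to $\sigma$. By \eqref{Eq:Relations} and \eqref{Eq:OnSigma}, the last bracket tends to $(\frac\kappa2-\lambda)t$ uniformly on approaching $\Gamma$, in both fluids. Also $\n\eta_\e$ is bounded in $L^1$, and $-\int x\cdot\n\eta_\e\to n|D|$. Hence
$$\Big(1-\frac n2\Big)\int_D\theta|\sigma|^2+n\int_D(\chi-\lambda)u=n\Big(\frac\kappa2-\lambda\Big)t|D| .$$
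By the first equality and \eqref{Eq:Relations}, this becomes $(1+\frac n2)\int_D\theta|\sigma|^2=\frac{n\kappa t}2\int_D\theta$, which proves \eqref{Eq:Identities}.

If the last assertion fails, there are two distinct leaves of the foliation, arbitrarily close to $\Gamma$, that are sheets. Let $t_1,t_2$ be their levels and $D_1\subset D_2$ the domains they bound. Subtracting the corresponding identities \eqref{Eq:Identities}, we find
\begin{align*}
\gamma(t_2-t_1)\int_{D_1}\theta&=\int_{D_2\setminus D_1}\theta\big(|\sigma|^2-\gamma t_2\big),\\
(t_2-t_1)\int_{D_1}(\chi-\lambda+\gamma\theta)&=\int_{D_2\setminus D_1}\big((\chi-\lambda)(u-t_2)-\gamma\theta t_2\big).
\end{align*}
In $D_2\setminus D_1$, both $u$ and $t_2$ are close to $t>0$, and $|\sigma|^2$ is close to $\kappa t>\gamma t$. The first line thus gives $t_2>t_1$. In the second line the right-hand side is negative, while $\gamma\geq\kappa/2$ implies $\chi-\lambda+\gamma\theta\geq\kappa/2-\lambda>0$. It gives $t_2<t_1$, a contradiction.
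\end{proof}

Consequently, thin collars on the two sides of a sheet each contain a single fluid, and these two fluids are different.

\subsection{Step 4: A sheet of highest level is a sphere}
By Claim \ref{Cl:Positive}, and since $u=0$ on $\partial\Omega$, the number $t:=\sup_\Sigma u$ is positive and attained. Let $\Gamma=\partial D$ be a sheet of level $t$.

\begin{lemma}\label{Le:Ball}
The set $D$ is a ball, $\chi$ is constant in $D$, and $u$ is radial in $D$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Ball}]
We use a two-phase version of Weinberger's function \cite{W},
$$\Psi:=\theta(|\sigma|^2-\kappa t)+\frac2n(\chi-\lambda)(u-t).$$
By \eqref{Eq:Identities}, $\int_D\Psi=0$. At a point of $\Sigma$, for either value of $(\chi,\theta)$, \eqref{Eq:OnSigma} gives
\begin{equation}\label{Eq:PsiSigma}
\Psi=\Big(\kappa\theta+\frac2n(\chi-\lambda)\Big)(u-t)\leq0,
\end{equation}
the first factor being positive. If $O$ is a component of $D\setminus\Sigma$, then $\partial O\subset\Sigma$, the restriction of $\Psi$ to $O$ extends continuously to $\overline O$, and
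$$\Delta\Psi=2\theta\Big|D\sigma+\frac{\chi-\lambda}nI\Big|^2\geq0\quad\text{in }O.$$
Hence $\Psi\leq0$ a.e. in $D$, and so $\Psi=0$ in every such $O$.

Take the component $O$ that contains an inner collar of $\Gamma$. There $D\sigma=-\frac{\chi-\lambda}nI$, so $u$ is a non-constant quadratic polynomial, radial about some point. By \eqref{Eq:PsiSigma}, $u=t$ on $\partial O$. The boundary of the bounded open set $O$ thus lies in a sphere, so $O$ is a ball. As the closed hypersurface $\Gamma$ is contained in $\partial O$, we conclude that $\Gamma=\partial O$ and $D=O$.
\end{proof}

\subsection{Step 5: Conclusion of the proof of Theorem \ref{Th:Different}}
We choose the origin so that $D=\{r<a\}$, with $r=|x|$. Let $\chi_0$ be the value of $\chi$ in $D$. Let $O\subset\{r>a\}$ be the component of $\Omega\setminus\Sigma$ that contains an outer collar of $\Gamma$, and let $\chi_1=1-\chi_0$ and $\theta_1$ be the values of $\chi$ and $\theta$ in $O$.

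\paragraph{Radial continuation.}
For $r\geq a$, define $U$ by $U(a)=t$ and
$$U'=\theta_1j,\qquad j(r):=-\frac{(\chi_1-\lambda)r^n+(\chi_0-\chi_1)a^n}{nr^{n-1}} .$$
The function $u-U$ is harmonic in $O$, and it has zero Cauchy data on $\Gamma$ because $\sigma$ is continuous. Hence $u=U$ in $O$.

The function $j$ has a single zero $r_0>a$, at which it changes sign. The function $P_U:=j^2-\kappa U$ vanishes at $a$, and \eqref{Eq:Relations} gives
$$P_U'=-2j\Big(\frac\kappa2-\lambda+(n-1)\frac jr\Big).$$
On $(a,r_0)$ we have $j/r\geq-(1-\lambda)/n$, so the bracket is positive. Thus $P_U$ does not vanish on $(a,r_0]$, and in particular $U(r_0)\neq0$. We fix $r_1>r_0$ such that $P_U\neq0$ on $(a,r_1]$ and $U\neq0$ on $[r_0,r_1]$.

\begin{claim}\label{Cl:Shell}
The ball $\{r<r_1\}$ is contained in $\Omega$. In $\{a<r<r_1\}$ we have $u=U$ and $\chi=\chi_1$.
\end{claim}
\begin{proof}[Proof of Claim \ref{Cl:Shell}]
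By \eqref{Eq:OnSigma}, a point of $\partial O$ with $a<r<r_1$ cannot belong to $\Sigma$. It therefore belongs to $\partial\Omega$, and $U$ vanishes there. If $U$ has no zero in $(a,r_1)$, it follows that $\{a<r<r_1\}\subset O$, as required.

Otherwise, since $U$ is monotone on $[a,r_0]$, it has exactly one zero $\rho$ in $(a,r_1)$. In that case $U$ is decreasing on $[a,r_0]$, so $\chi_0=1$. The shell $\{a<r<\rho\}$ lies in $O$, and $\{\rho<r<r_1\}$ is either contained in $O$ or disjoint from it.

If it were disjoint, the sphere $\{r=\rho\}$ would lie in $\partial O$, hence in $\partial\Omega$. Then $\Omega=\{r<\rho\}$ and $u>0$ in $\Omega$, which is impossible. So both shells lie in $O$. The unbounded connected set $\R^n\setminus\Omega$ then cannot meet $\{r=\rho\}$, and the Claim follows.
\end{proof}

\paragraph{A better competitor.}
Let $u_0:=(u-U(r_0))\chi_{\{r<r_0\}}$ and $0<\e<\min(r_0-a,r_1-r_0)$. We define $A_\e$ by moving the ball $D$, with the fluid it contains, by $\e e_1$ through the surrounding fluid. We also set
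$$v_\e:=u-u_0+u_0(\cdot-\e e_1)\in\mathcal V.$$
As $u-u_0$ is constant on $\{r<r_0\}$, which contains $D$ and $D+\e e_1$, we have $\int_{A_\e}v_\e=\int_Au$. In the energy, only the cross term between $u-u_0$ and the translate of $u_0$ is new. It is supported in $Z_\e:=\{|x-\e e_1|<r_0<|x|\}$, and
$$\mathcal L(A_\e,v_\e)-\mathcal L(A,u)=-\frac2{\theta_1}\int_{Z_\e}U'(|x|)\,U'(|x-\e e_1|)\,\frac{x\cdot(x-\e e_1)}{|x|\,|x-\e e_1|}\,dx .$$
On $Z_\e$ the two values of $U'$ have opposite signs and the last factor is positive. Hence $Q(A_\e)>Q(A)$, while $|A\Delta A_\e|\to0$ as $\e\to0$. This contradicts the local maximality of $A$ and proves Theorem \ref{Th:Different}.\hfill$\square$

\section{Concluding remarks and conjecture}
\subsection{Mixtures of the two fluids}
By Theorem \ref{Th:Different}, for $\mu_1\neq\mu_2$ the flows that are optimal in Kerswell's family \cite{Kerswell} can be improved by arbitrarily small modifications outside that family. As in \cite{MT}, it is natural to allow fine layers of the two fluids, with local proportion $\phi$, and to maximize
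$$2\int_\Omega\phi v-\int_\Omega\Big(\frac\phi{\mu_1}+\frac{1-\phi}{\mu_2}\Big)^{-1}|\n v|^2$$
over $v\in\mathcal V$ and $0\leq\phi\leq1$. We have not determined the solutions of this problem.
\begin{conjecture}
In the disc, for all viscosities, the maximizer is unique up to rotations and is not radial.
\end{conjecture}

\subsection{Prescribed pressure gradient}
McGillivray \cite{McG1,McG2} also considers, for equal viscosities, the maximization of $Q$ among sets with a given value of $\lambda$. Theorem \ref{Th:Equal} solves this problem in the ball for $\lambda=\frac12$. Our method does not reach the other values, since the decoupling in Step 2 of Section \ref{Se:One} is exact only when all the caps have the same size.

\appendix
\section{Proof of Lemma \ref{Le:Hardy}}\label{An:Hardy}
We take $e=e_1$ and write $x=(x_1,x')$. We first show that
\begin{equation}\label{Eq:Dual}
\int_\B(|v|-p)_+\leq C_0\int_\B|\n v|^2\qquad\text{for all }v\in H^1_0(\B).
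\end{equation}
Let $\rho:=1-|x'|^2\geq d(x)$. Where $|x_1|\geq\rho/2$ we have $p\geq d^2/2$, so that
$$(|v|-p)_+\leq\frac{v^2}{4p}\leq\frac{v^2}{2d^2}.$$
For fixed $x'$, on the segment $I:=\{|x_1|<\rho/2\}$ we have $p\geq\frac34\rho|x_1|$. Hence
$$\int_I(|v|-p)_+dx_1\leq\frac4{3\rho}\sup_Iv^2\leq\frac83\int_I\Big(\frac{v^2}{d^2}+|\partial_1v|^2\Big)dx_1 .$$
Hardy's inequality $\int_\B v^2/(1-|x|)^2\leq4\int_\B|\n v|^2$ now gives \eqref{Eq:Dual}.

Apply \eqref{Eq:Dual} to $v=\e Gh$ with $\e=1/(4C_0)$. Then
$$\e\int_\B h\,Gh\leq\int_\B p|h|+2\int_\B(|v|-p)_+\leq\int_\B p|h|+\frac\e2\int_\B h\,Gh,$$
which proves the Lemma.\hfill$\square$

\section{Proof of Lemma \ref{Le:Edge}}\label{An:Edge}
We take $e=e_1$. The function $q(x):=|x_1|+d(x)\in(0,\frac54]$ is $3$-Lipschitz on $\B$. It is comparable to the distance to the edge $\mathcal E:=\{x_1=0,\ |x|=1\}$. We claim that
\begin{equation}\label{Eq:Edge}
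c\,p\log(2/q)\leq|u_e|\leq Cp\log(2/q)\quad\text{in }\B .
\end{equation}
By symmetry it suffices to consider $x\in H_e$. By reflection and \eqref{Eq:Green}, $u_e(x)=\int_{H_e}G_+(x,y)\,dy$, where
$$G_+(x,y)=\int_0^{4x_1y_1}\int_0^{d(x)d(y)}E''(|x-y|^2+s+s')\,ds'\,ds .$$

\paragraph{Lower bound.}
As $E''\geq c$ on $(0,9]$, we have $u_e\geq cp$. This suffices when $q(x)$ is bounded below. If $q(x)$ is small, let $\xi\in\mathcal E$ be closest to $x$. For $t=4^{-k}\in[q(x),\frac14]$, the balls of center $(1-t)\xi+te_1$ and radius $t/4$ are disjoint and lie in $H_e$. On each of them $G_+(x,y)\geq c\,p(x)t^{-n}$. There are at least $c\log(2/q(x))$ such balls, whence the lower bound in \eqref{Eq:Edge}.

\paragraph{Upper bound.}
We always have $G_+(x,y)\leq Cp(x)p(y)|x-y|^{-n-2}$. Since $\mathcal E$ has codimension two and $p\leq q^2$, for every $t>0$
$$\int_{\{q<2t\}}p(y)(t+|x-y|)^{-n-2}dy\leq C.$$
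We cover the region $\{|x-y|\geq q(x)\}$ by the set $\{q<2t\}$ with $t=q(x)$ and by the sets $\{t\leq q<2t\}$ with $t=2^kq(x)$, $k\geq1$. On each piece $|x-y|\geq t/6$, and at most $C\log(2/q(x))$ pieces are non-empty. This region thus contributes at most $Cp(x)\log(2/q(x))$.

For the remaining region let $a:=\min(x_1,d(x))$. One of the two upper limits in the formula for $G_+$ is at most $Ca(a+|x-y|)$. Replacing the other by $+\infty$ gives
$$G_+(x,y)\leq C\int_0^{Ca(a+|x-y|)}(|x-y|^2+s)^{-n/2}ds .$$
By scaling, $\{|x-y|<a\}$ contributes at most $Ca^2$. For $a\leq|x-y|<q(x)$ we have $G_+\leq Ca|x-y|^{1-n}$, which contributes at most $Caq(x)$. Since $a^2\leq aq(x)\leq2p(x)$, \eqref{Eq:Edge} is proved.

\paragraph{Measure of the sublevel sets.}
On $Z_k:=\{2^{-k}\leq q<2^{1-k}\}$, $k\geq0$, \eqref{Eq:Edge} shows that $|u_e|$ is comparable to $(k+1)2^{-k}\min(|x_1|,d)$. Hence
$$|Z_k\cap\{|u_e|<\tau\}|\leq C\min\Big(4^{-k},\frac\tau{k+1}\Big).$$
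The reverse inequality, with another constant, holds for all $k\geq k_0(n)$, because $(x_1,d)$ are smooth coordinates transverse to $\mathcal E$. Summing over $k$ gives the Lemma.\hfill$\square$

\end{document}
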